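\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\theoremstyle{definition}
\newtheorem{lma}{Lemma}[section]
\newtheorem{thm}[lma]{Theorem}
\newtheorem{df}[lma]{Definition}
\newtheorem{nota}[lma]{Notation}
\newtheorem{rem}[lma]{Remark}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\numberwithin{equation}{section}

\newcommand{\ep}{\varepsilon}
\newcommand{\D}{\mathcal{D}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ad}{\mathrm{Ad}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\dcov}{\dim_{\mathrm{cov}}}

\title{Equivariant bundles and absorption via products of unitaries}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $(\D,\delta)$ be a unitarily regular, strongly self-absorbing action of a second countable, locally compact group. We give a short proof of the theorem of Forough and Gardella that a separable equivariant $C_0(X)$-algebra $A$ with $\dcov(X)<\infty$ absorbs $(\D,\delta)$ exactly when its fibers do. The gluing of almost multiplicative completely positive maps is replaced by a product of $\dcov(X)+1$ unitaries in $M(A\otimes\D)$.

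The same product treats locally $(\D,\delta)$-stable bundles over arbitrary base spaces, and $A$ need not be unital.
\end{abstract}

\maketitle

\section{Introduction}

A basic question about a $C_0(X)$-algebra is which properties it inherits from its fibers. For tensorial absorption of a strongly self-absorbing $C^*$-algebra, the answer is due to Hirshberg, R\o rdam and Winter \cite{HRW}: absorption is inherited when $X$ is finite-dimensional, and not in general.

Strongly self-absorbing actions were introduced by Szab\'o \cite{Sz1,Sz2}, and the same question can be asked for bundles on which a group acts fiberwise. After special cases had appeared in \cite{GL,Sz4}, Forough and Gardella answered it in \cite[Theorem~A]{FG}. Their statement is the unital case of the following theorem, of which we give a new proof.

\begin{thmx}\label{thmA}
Let $G$ be a second countable, locally compact group, and let $(\D,\delta)$ be a unitarily regular, strongly self-absorbing $G$-algebra. Let $X$ be a locally compact Hausdorff space, and let $(A,\alpha)$ be a separable $G$-$C_0(X)$-algebra.
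\begin{enumerate}
\item If $\dcov(X)<\infty$, then $(A,\alpha)$ is $(\D,\delta)$-stable if and only if all of its fibers are.
\item For arbitrary $X$, the bundle is $(\D,\delta)$-stable if and only if it is locally $(\D,\delta)$-stable. In particular, the equivalence in (1) holds for all locally trivial bundles.
\end{enumerate}
The assumption on $X$ in (1) cannot be omitted.
\end{thmx}

The proof in \cite{FG}, modeled on the one in \cite{HRW}, describes absorption by completely positive maps $\D\to A$ that are almost unital, central, multiplicative and equivariant. This description rests on the equivariant lifting theorem of \cite{FGT}. The base space is then embedded in a cube, the problem is reduced to an interval, and the maps are glued there by two lemmas that follow all four conditions at two scales of accuracy. Part (2) is obtained separately, from Szab\'o's theorem on extensions \cite{Sz2}.

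None of these steps is needed if one starts from a description of absorption by unitaries. We state it here for unital algebras; the general form is Theorem~\ref{thm:char}.

\begin{thmx}\label{thmB}
Let $G$ and $(\D,\delta)$ be as above. For a separable, unital $G$-algebra $(A,\alpha)$, the following are equivalent:
\begin{itemize}
\item[(a)] $(A,\alpha)$ is $(\D,\delta)$-stable.
\item[(b)] For all finite sets $F\subseteq A$ and $S\subseteq A\otimes\D$, compact $K\subseteq G$ and $\ep>0$, some unitary $w\in A\otimes\D$ satisfies
\begin{itemize}
\item[(C)] $\|w(a\otimes 1)-(a\otimes 1)w\|<\ep$ for $a\in F$;
\item[(E)] $\|(\alpha\otimes\delta)_g(w)-w\|<\ep$ for $g\in K$;
\item[(D)] $\dist(w^*bw,A\otimes 1)<\ep$ for $b\in S$.
\end{itemize}
\item[(c)] In (b), one can take $w$ to be joined to $1$ by a path of unitaries satisfying (C) and (E).
\end{itemize}
\end{thmx}

Theorem~\ref{thmA} follows from two observations. First, a path as in (c) can be lifted from a fiber and then cut off by a function on $X$. The result is a unitary that satisfies (C) and (E) everywhere, and (D) near the given point. Second, once an element has been moved close to $A\otimes 1$ over part of $X$, a further unitary that is central enough will leave it there. Local solutions therefore do not have to be matched on overlaps: they can just be multiplied.

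Theorem~\ref{thmB} is essentially contained in Szab\'o's proof of the strengthened McDuff theorem in \cite{Sz3}; we include a direct argument that avoids sequence algebras. The idea of fixing $\dcov(X)+1$ successively finer approximations, and only then coloring a common refinement of their covers, is taken from Dadarlat \cite{Dad} and Dadarlat--Winter \cite{DW}. Our contribution is to combine these through the two observations above, which are Lemmas~\ref{lma:cut} and~\ref{lma:prod}. Besides standard facts, the proof quotes only the two statements in Theorem~\ref{thm:Sz}. Neither involves bundles, and both also underlie the proof in \cite{FG}.

\section{Absorption and paths of unitaries}

In this section we fix terminology and prove Theorem~\ref{thmB}. Throughout, $G$ is a second countable, locally compact group, and a \emph{$G$-algebra} is a $C^*$-algebra with a point-norm continuous action of $G$. Automorphisms and quotient maps are extended to multiplier algebras without change of notation. A \emph{path} is a norm-continuous map on $[0,1]$, and $[a,b]=ab-ba$.

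\subsection{Strongly self-absorbing actions}
A sequence $(v_n)$ in a $G$-algebra $(D,\delta)$ is \emph{asymptotically invariant} if $\|\delta_g(v_n)-v_n\|\to0$ uniformly on compact subsets of $G$.

\begin{df}[\cite{Sz1,Sz2}]\label{df:ssa}
Let $(\D,\delta)$ be a separable, unital, infinite-dimensional $G$-algebra.
\begin{enumerate}
\item It is \emph{strongly self-absorbing} if there are an equivariant isomorphism $\varphi\colon\D\to\D\otimes\D$ and an asymptotically invariant sequence of unitaries $v_n\in\D\otimes\D$ with $v_n\varphi(d)v_n^*\to d\otimes1$ for all $d\in\D$.
\item It is \emph{unitarily regular} if for all compact $K\subseteq G$ and $\ep>0$ there is $\eta>0$ with the following property. Whenever $y,z\in\D$ are unitaries that each $g\in K$ moves by less than $\eta$, there is a path from $1$ to $yzy^*z^*$ through unitaries that each $g\in K$ moves by less than $\ep$.
\end{enumerate}
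\end{df}

From now on, $(\D,\delta)$ is a fixed $G$-algebra with both properties. The algebra $\D$ is nuclear \cite[Theorem~1.6]{TW}. A $G$-algebra $(A,\alpha)$ is \emph{$(\D,\delta)$-stable} if $\alpha$ is cocycle conjugate to $\alpha\otimes\delta$. This means that $\alpha$ is conjugate to $g\mapsto\Ad(\omega_g)\circ(\alpha\otimes\delta)_g$ for some strictly continuous unitary $1$-cocycle $\omega\colon G\to M(A\otimes\D)$.

We use two results of Szab\'o. The second is the equivariant form of the usual one-sided intertwining argument \cite[Proposition~2.3.5]{Ror}.

\begin{thm}[{\cite[Proposition~3.5 and Lemma~2.1]{Sz1}}]\label{thm:Sz}
\
\begin{enumerate}
\item There are asymptotically invariant sequences of unitaries $y_n,z_n\in\D\otimes\D$ such that $\Ad(y_nz_ny_n^*z_n^*)(d\otimes1)\to1\otimes d$ for all $d\in\D$.
\item Let $(B,\beta)$ be a separable $G$-algebra and let $A\subseteq B$ be a nondegenerate, invariant $C^*$-subalgebra. Suppose that for all finite $F\subseteq A$ and $S\subseteq B$, compact $K\subseteq G$ and $\ep>0$, there is a unitary $w\in M(B)$ with
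\[\|[w,a]\|\leq\ep,\qquad \|b\beta_g(w)-bw\|\leq\ep,\qquad \dist(w^*bw,A)\leq\ep\]
for all $a\in F$, $b\in S$ and $g\in K$. Then $\beta|_A$ and $\beta$ are cocycle conjugate.
\end{enumerate}
\end{thm}

\subsection{A characterization of absorption}
We record the three quantities above in two numbers.

\begin{nota}\label{nota:test}
Given a $G$-algebra $(A,\alpha)$, put $(B,\beta)=(A\otimes\D,\alpha\otimes\delta)$. We identify $A$ with $A\otimes1\subseteq B$, so that $M(A)\subseteq M(B)$. Fix a state $\tau$ on $\D$, not necessarily invariant, and set $E=\id_A\otimes\tau\colon B\to A$ and $P=\id_B-E$. Since $P$ vanishes on $A$ and $\|P\|\leq2$, we have
\begin{equation}\label{eq:dist}
\dist(b,A)\leq\|P(b)\|\leq2\,\dist(b,A)\qquad(b\in B).
\end{equation}
A \emph{test} for $A$ is a triple $T=(F,S,K)$ of nonempty compact sets $F\subseteq A$, $S\subseteq B$ and $K\subseteq G$. The \emph{motion} and the \emph{remainder} of a unitary $w\in M(B)$ are
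\begin{align*}
m_T(w)&=\sup\big\{\|[w,a]\|,\ \|b\beta_g(w)-bw\|\colon a\in F,\ b\in S,\ g\in K\big\},\\
r_T(w)&=\sup\big\{\|P(w^*bw)\|\colon b\in S\big\}.
\end{align*}
\end{nota}

\begin{thm}\label{thm:char}
For a separable $G$-algebra $(A,\alpha)$, the following are equivalent:
\begin{enumerate}
\item $(A,\alpha)$ is $(\D,\delta)$-stable.
\item For every test $T$ and $\ep>0$, there is a unitary $w\in M(B)$ with $m_T(w)<\ep$ and $r_T(w)<\ep$.
\item For every test $T$ and $\ep>0$, there is a path of unitaries $w_t\in M(B)$ with $w_0=1$, $\sup_t m_T(w_t)<\ep$ and $r_T(w_1)<\ep$.
\end{enumerate}
\end{thm}

\begin{proof}
Clearly (3) implies (2), and (2) implies (1) by \eqref{eq:dist} and Theorem~\ref{thm:Sz}(2).

(1) implies (3): we may assume that $A=C\otimes\D$ and $\alpha_g=\Ad(\omega_g)\circ(\gamma\otimes\delta)_g$, for a $G$-algebra $(C,\gamma)$ and a strictly continuous family of unitaries $\omega_g\in M(A)$. Then $B=C\otimes\D\otimes\D$ and $\beta_g=\Ad(\omega_g)\circ\beta^0_g$, where $\beta^0=\gamma\otimes\delta\otimes\delta$.

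With $\varphi$ and $v_n$ as in Definition~\ref{df:ssa}, put $\rho_n(d)=\varphi^{-1}(v_n^*(1\otimes d)v_n)$, and define unital homomorphisms $\theta_n\colon\D\otimes\D\to M(B)$ by $\theta_n(d\otimes e)=1\otimes\rho_n(d)\otimes e$. We claim that the following tend to zero in norm, uniformly for $z\in\D\otimes\D$, $a\in A$, $b\in B$ and $g\in G$ in compact sets:
\[
\text{(i) }[\theta_n(z),a];\qquad
\text{(ii) }\beta^0_g(\theta_n(z))-\theta_n((\delta\otimes\delta)_g(z));\qquad
\text{(iii) }b[\omega_g,\theta_n(z)].
\]
These expressions are linear or bilinear in $z,a,b$, of norm at most $2$. It is thus enough to consider fixed elementary tensors, with $g$ in a compact set. Then (i) and (ii) follow from
\begin{gather*}
\|[\rho_n(d),d']\|=\|[1\otimes d,v_n\varphi(d')v_n^*]\|\to0,\\
\|\delta_g\circ\rho_n-\rho_n\circ\delta_g\|\leq2\|(\delta\otimes\delta)_g(v_n)-v_n\|.
\end{gather*}
For (iii), take $b=(1\otimes d)a$ with $a\in A$. The elements $a\omega_g$ range over a compact subset of $A$, so (i) applies to both terms on the right of
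\[a[\omega_g,\theta_n(z)]=[a\omega_g,\theta_n(z)]-[a,\theta_n(z)]\omega_g.\]
This proves the claim.

Fix a test $T=(F,S,K)$ and $\eta>0$. Choose finitely many sums $s=\sum_ja_j\otimes d_j$, with $a_j\in A$ and $d_j\in\D$, so that each element of $S$ is within $\eta$ of one of them. The action $\delta\otimes\delta$ is unitarily regular, being conjugate to $\delta$. Hence Theorem~\ref{thm:Sz}(1) gives a path of unitaries $u_t\in\D\otimes\D$ with $u_0=1$ and
\[\|(\delta\otimes\delta)_g(u_t)-u_t\|<\eta,\qquad \sum_j\|a_j\|\,\|u_1^*(1\otimes d_j)u_1-d_j\otimes1\|<\eta\]
for all $g\in K$, all $t$, and each of these sums. Put $w^{n}_t=\theta_n(u_t)$. From (i), (ii), (iii) and the identity
\[b\beta_g(w)-bw=b\omega_g(\beta_g^0(w)-w)\omega_g^*+b[\omega_g,w]\omega_g^*,\]
we get $\limsup_n\sup_t m_T(w^n_t)\leq\eta\max_{b\in S}\|b\|$.

Next, $s=\sum_ja_j\theta_n(1\otimes d_j)$, so (i) shows that
\[\Big\|(w_1^n)^*sw_1^n-\sum_ja_j\theta_n\big(u_1^*(1\otimes d_j)u_1\big)\Big\|\to0.\]
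The last sum is within $\eta$ of $\sum_ja_j\theta_n(d_j\otimes1)$, which belongs to $A$. By \eqref{eq:dist}, it follows that $\limsup_n r_T(w_1^n)\leq4\eta$. Taking $\eta$ small and then $n$ large gives (3).
\end{proof}

For unital $A$, one may include $1$ in $S$, and this yields Theorem~\ref{thmB}.

\section{Equivariant bundles and absorption}

This section contains the proof of Theorem~\ref{thmA}. We construct the unitary in Theorem~\ref{thm:char}(2) for the bundle out of the paths in Theorem~\ref{thm:char}(3) for its quotients.

\begin{df}
Let $X$ be a locally compact Hausdorff space. A \emph{$G$-$C_0(X)$-algebra} is a $G$-algebra $(A,\alpha)$ with a nondegenerate homomorphism from $C_0(X)$ into the $G$-fixed central elements of $M(A)$. For closed $Y\subseteq X$, the quotient $A_Y=A/C_0(X\setminus Y)A$ is again a $G$-algebra, and $A_x=A_{\{x\}}$ is the \emph{fiber} at $x$.

The bundle is \emph{locally $(\D,\delta)$-stable} if every $x\in X$ has a compact neighborhood $Y$ such that $A_Y$ is $(\D,\delta)$-stable. It is \emph{locally trivial} if every $x$ has a compact neighborhood $Y$ such that $A_Y$ is equivariantly and $C(Y)$-linearly isomorphic to $C(Y)\otimes A_x$, with the trivial action on $C(Y)$.
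\end{df}

Fix a separable $G$-$C_0(X)$-algebra $(A,\alpha)$, and keep Notation~\ref{nota:test}. Then $B$ is a $G$-$C_0(X)$-algebra, and $B_Y=A_Y\otimes\D$ because $\D$ is nuclear. The quotient maps intertwine the actions and the maps $E$ and $P$. We write $c_x\in M(B_x)$ for the image of $c\in M(B)$.

For $b\in B$, the function $x\mapsto\|b_x\|$ is upper semicontinuous, vanishes at infinity, and has supremum $\|b\|$; see \cite[Proposition~C.10]{Wil}. If $\Omega\subseteq B$ is compact, then $x\mapsto\max_{b\in\Omega}\|b_x\|$ is a uniform limit of maxima over finite sets. It is therefore also upper semicontinuous and vanishes at infinity.

Define $m_T(w,x)$ and $r_T(w,x)$ by replacing each norm $\|c\|$ in the formulas for $m_T(w)$ and $r_T(w)$ with $\|c_x\|$. These numbers depend on $w$ only through $w_x$, and their suprema over $x\in X$ are $m_T(w)$ and $r_T(w)$.

\begin{df}
Let $T$ be a test and let $\ep>0$. A \emph{$(T,\ep)$-patch} over an open set $U\subseteq X$ is a path of unitaries $u_t\in M(B)$ with $u_0=1$ such that
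\[\sup_t m_T(u_t,x)<\ep\quad\text{and}\quad r_T(u_1,x)<\ep\qquad\text{for all }x\in U.\]
\end{df}

\begin{lma}\label{lma:patch}
Let $Y\subseteq X$ be closed, and suppose that $A_Y$ is $(\D,\delta)$-stable. For every test $T$ and $\ep>0$, there is a $(T,\ep)$-patch over an open set containing $Y$.
\end{lma}

\begin{proof}
Apply Theorem~\ref{thm:char}(3) to $A_Y$ and the image of $T$, obtaining a path of unitaries in $M(B_Y)$ that starts at $1$. As $B$ is separable, $M(B)\to M(B_Y)$ is surjective \cite[Proposition~3.12.10]{Ped}. By subdividing $[0,1]$ and lifting logarithms, we lift the path to a path of unitaries $u_t\in M(B)$ with $u_0=1$.

The two required inequalities hold at every point of $Y$. Each left-hand side has the form $\max_{c\in\Omega}\|c_x\|$ with $\Omega\subseteq B$ compact; for this, note that $b\beta_g(u_t)=\beta_g(\beta_{g^{-1}}(b)u_t)$ is continuous in $(b,g,t)$. By upper semicontinuity, the inequalities hold on an open set.
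\end{proof}

For a finite family $\mathcal P$ of patches, each given with its open set, let $W(\mathcal P)\subseteq M(B)$ consist of $1$ and all values of the paths in $\mathcal P$. This is a norm-compact set of unitaries. We say that a family $\mathcal L$ of subsets of $X$ \emph{refines} $\mathcal P$ if each of its members lies in the open set of some patch in $\mathcal P$.

The next lemma turns patches into a single unitary whose motion is small over all of $X$.

\begin{lma}\label{lma:cut}
Let $\mathcal P$ be a finite family of $(T,\ep)$-patches, and let $\mathcal L$ be a finite family of pairwise disjoint compact sets refining $\mathcal P$. Then there is a unitary $w\in M(B)$ such that
\begin{enumerate}
\item $w_x\in W(\mathcal P)_x$ and $m_T(w,x)<\ep$ for all $x\in X$;
\item $r_T(w,x)<\ep$ for all $x\in\bigcup\mathcal L$.
\end{enumerate}
\end{lma}

\begin{proof}
Write $\mathcal L=\{L_1,\ldots,L_p\}$, and pick patches $u^j\in\mathcal P$ over open sets $U_j\supseteq L_j$. Choose functions $h_j\in C_c(X,[0,1])$ with pairwise disjoint supports, such that $h_j$ is supported in $U_j$ and equals $1$ on $L_j$. Since $h_j$ is central in $M(B)$, the formula $f\otimes c\mapsto f(h_j)c$ defines a unital homomorphism
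\[C([0,1],M(B))=C([0,1])\otimes M(B)\to M(B).\]
It sends $u^j$ to a unitary $w^j$ with $(w^j)_x=(u^j_{h_j(x)})_x$ for all $x$, as one checks on elementary tensors.

Put $w=w^1\cdots w^p$. If all the $h_j$ vanish at $x$, then $w_x=1$. Otherwise exactly one $h_j(x)$ is nonzero, and then $x\in U_j$ and $w_x=(u^j_{h_j(x)})_x$. This gives (1). For $x\in L_j$ we have $w_x=(u_1^j)_x$, which gives (2).
\end{proof}

We turn to products. Given a test $T=(F,S,K)$ and a nonempty norm-compact set $W$ of unitaries in $M(B)$, define a new test by
\[T[W]=(F\cup E(S'),\,S',\,K),\qquad\text{where } S'=\{bw,\ w^*bw\colon b\in S,\ w\in W\}.\]
Parts (2) and (3) below say that, as long as the second factor has small motion, a product has small remainder wherever one of its factors does.

\begin{lma}\label{lma:prod}
Put $T'=T[W]$. Let $w,v\in M(B)$ be unitaries, and let $x\in X$ satisfy $w_x\in W_x$. Then
\begin{enumerate}
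\item $m_T(wv,x)\leq m_T(w,x)+m_{T'}(v,x)$;
\item $r_T(wv,x)\leq r_{T'}(v,x)$;
\item $r_T(wv,x)\leq 2r_T(w,x)+2m_{T'}(v,x)$.
\end{enumerate}
\end{lma}

\begin{proof}
Only $w_x$ matters, so we may assume that $w\in W$. Let $a\in F$, $b\in S$ and $g\in K$. Since $bw\in S'$, part (1) follows from
\begin{align*}
[wv,a]&=[w,a]v+w[v,a],\\
b\beta_g(wv)-bwv&=(b\beta_g(w)-bw)\beta_g(v)+(bw\beta_g(v)-bwv).
\end{align*}
Put $c=w^*bw$. Then $c\in S'$ and $(wv)^*b(wv)=v^*cv$, which proves (2). For (3), write
\[v^*cv=v^*P(c)v+v^*[E(c),v]+E(c),\]
and apply $P$. It annihilates $E(c)$, and it has norm at most $2$ on $B_x$.
\end{proof}

The dimension of $X$ enters only through the following well-known coloring lemma; compare \cite{Ost} and \cite[Lemma~3.2]{BK}. Recall that $\dcov(Y)\leq n$ if every finite open cover of $Y$ has a finite open refinement in which no point lies in more than $n+1$ sets. This property passes to closed subsets.

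\begin{lma}\label{lma:color}
Let $Y$ be a compact Hausdorff space with $\dcov(Y)\leq n$, and let $\mathcal U_0,\ldots,\mathcal U_n$ be finite open covers of $Y$. Then there are finite families $\mathcal L_0,\ldots,\mathcal L_n$ of compact sets, together covering $Y$, such that the members of each $\mathcal L_k$ are pairwise disjoint and each of them lies in a member of $\mathcal U_k$.
\end{lma}

\begin{proof}
Take a finite open cover $(O_i)_{i\in I}$ that refines every $\mathcal U_k$ and in which no point lies in more than $n+1$ sets. Let $(p_i)_{i\in I}$ be a subordinate partition of unity. For $\sigma\subseteq I$ with $1\leq|\sigma|\leq n+1$, put
\[q_\sigma=\min_{i\in\sigma}p_i-\max_{i\notin\sigma}p_i,\]
where an empty maximum is $0$. Given $y\in Y$, we have $q_\sigma(y)>0$ for $\sigma=\{i\colon p_i(y)>0\}$. By compactness, the sets $L_\sigma=\{y\colon q_\sigma(y)\geq c\}$ cover $Y$ for some $c>0$. Moreover, $L_\sigma\subseteq O_i$ for $i\in\sigma$.

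If $\sigma\neq\sigma'$ have the same size, pick $i\in\sigma\setminus\sigma'$ and $j\in\sigma'\setminus\sigma$. Then $p_i>p_j$ on $L_\sigma$ and $p_j>p_i$ on $L_{\sigma'}$, so these two sets are disjoint. Take $\mathcal L_k=\{L_\sigma\colon|\sigma|=k+1\}$.
\end{proof}

We can now prove the main result. The order of the choices is important: each test is built from the paths of the previous stage, and does not depend on how they will be cut off. All the cutting can thus be postponed until the last cover is known.

\begin{thm}\label{thm:main}
Let $(A,\alpha)$ be a separable $G$-$C_0(X)$-algebra, and assume one of the following:
\begin{itemize}
\item[(i)] $\dcov(X)<\infty$ and every fiber is $(\D,\delta)$-stable;
\item[(ii)] $(A,\alpha)$ is locally $(\D,\delta)$-stable.
\end{itemize}
Then $(A,\alpha)$ is $(\D,\delta)$-stable. Conversely, if $(A,\alpha)$ is $(\D,\delta)$-stable, then so is $A_Y$ for every closed $Y\subseteq X$.
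\end{thm}

\begin{proof}
We begin with the converse. Finite subsets of $A_Y$ and $B_Y$ lift to $A$ and $B$. The images in $M(B_Y)$ of the unitaries in Theorem~\ref{thm:char}(2) therefore verify the hypothesis of Theorem~\ref{thm:Sz}(2) for $A_Y\subseteq B_Y$.

Now assume (i) or (ii). Fix a test $T=(F,S,K)$ and $\ep>0$, and put $\ep_k=2^{-k-1}\ep$. The set
\[Y=\Big\{x\in X\colon\max_{b\in S}\|b_x\|\geq\ep\Big\}\]
is compact, and for $x\notin Y$ every unitary $w$ satisfies $r_T(w,x)\leq2\ep$. In case (i), choose $n\geq0$ with $\dcov(Y)\leq n$. In case (ii), cover $Y$ by compact sets $Y_0,\ldots,Y_n$ for which $A_{Y_k}$ is $(\D,\delta)$-stable.

Starting with $T_0=T$, choose for $k=0,\ldots,n$ a finite family $\mathcal P_k$ of $(T_k,\ep_k)$-patches as follows, and then set $T_{k+1}=T_k[W(\mathcal P_k)]$. In case (i), apply Lemma~\ref{lma:patch} to the points of $Y$, and keep finitely many patches whose open sets cover $Y$. In case (ii), take one patch over an open set containing $Y_k$.

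There are finite families $\mathcal L_0,\ldots,\mathcal L_n$, together covering $Y$, such that $\mathcal L_k$ consists of pairwise disjoint compact sets and refines $\mathcal P_k$. Indeed, in case (i) this is Lemma~\ref{lma:color}, and in case (ii) we take $\mathcal L_k=\{Y_k\}$. Let $w_k$ be the unitary that Lemma~\ref{lma:cut} provides for $\mathcal P_k$ and $\mathcal L_k$, and set
\[v_k=w_kw_{k+1}\cdots w_n,\qquad v_{n+1}=1.\]
Lemma~\ref{lma:prod} applies to $v_k=w_kv_{k+1}$ at every point of $X$. By its first part and downward induction on $k$,
\[m_{T_k}(v_k,x)\leq\ep_k+\cdots+\ep_n\qquad(x\in X).\]
Given $x\in Y$, choose $k$ with $x\in\bigcup\mathcal L_k$. Applying the second part of the lemma $k$ times, and then the third part, we get
\begin{align*}
r_T(v_0,x)\leq r_{T_k}(v_k,x)&\leq2r_{T_k}(w_k,x)+2m_{T_{k+1}}(v_{k+1},x)\\
&\leq2(\ep_k+\cdots+\ep_n)\leq2\ep.
\end{align*}
Thus $m_T(v_0)\leq\ep$ and $r_T(v_0)\leq2\ep$. By Theorem~\ref{thm:char}, $(A,\alpha)$ is $(\D,\delta)$-stable.
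\end{proof}

If $A_x$ is $(\D,\delta)$-stable, then so is $C(Y)\otimes A_x$. A locally trivial bundle with $(\D,\delta)$-stable fibers therefore satisfies (ii), and parts (1) and (2) of Theorem~\ref{thmA} are proved.

The last assertion of Theorem~\ref{thmA} is due to Hirshberg, R\o rdam and Winter \cite[Example~4.7]{HRW}. We recall an example of their kind. Let $A_0$ be the algebra of endomorphisms of the sum of the trivial line bundle and the Hopf line bundle over $S^2$. Then $A=\bigotimes_{j\geq1}A_0$ is a separable, unital $C(\prod_{j\geq1}S^2)$-algebra, all of whose fibers are $M_{2^\infty}$. For each $n$, the class of the unit in
\[K_0(A_0^{\otimes n})\cong\mathbb Z[x_1,\ldots,x_n]/(x_1^2,\ldots,x_n^2)\]
is $\prod_j(2+x_j)$, which is not divisible by $2$. Hence $[1_A]$ is not divisible by $2$, and $A\not\cong A\otimes M_{2^\infty}$. Let $G$ act trivially on $A$ and on $\D=M_{2^\infty}$. The action on $\D$ is strongly self-absorbing, and it is unitarily regular because the unitary group of $\D$ is connected. The fibers of $A$ absorb it, while $A$ does not.

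\begin{rem}
The estimates in Theorem~\ref{thm:main} do not depend on $n$, so some infinite-dimensional spaces are allowed in (i). A space has \emph{property C} \cite{AG} if, for every sequence $(\mathcal U_k)_{k\geq0}$ of open covers, there are families $\mathcal V_k$ of pairwise disjoint open sets, with $\mathcal V_k$ refining $\mathcal U_k$, that together cover the space. Suppose that every compact subset of $X$ has this property and that all fibers are $(\D,\delta)$-stable. Construct $T_k$ and $\mathcal P_k$ as in case (i), now for all $k\geq0$. Apply property C to the resulting covers of $Y$, pass to a finite subcover, and shrink it to a cover by compact sets. This produces an integer $n$ and families $\mathcal L_0,\ldots,\mathcal L_n$ as in the proof, and the rest of the argument is unchanged.
\end{rem}

\begin{thebibliography}{99}

\bibitem{AG} D.~F. Addis and J.~H. Gresham, \emph{A class of infinite-dimensional spaces. Part I}, Fund. Math. \textbf{101} (1978), 195--205.

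\bibitem{BK} E.~Blanchard and E.~Kirchberg, \emph{Global Glimm halving for $C^*$-bundles}, J. Operator Theory \textbf{52} (2004), 385--420.

\bibitem{Dad} M.~Dadarlat, \emph{Continuous fields of $C^*$-algebras over finite dimensional spaces}, Adv. Math. \textbf{222} (2009), 1850--1881.

\bibitem{DW} M.~Dadarlat and W.~Winter, \emph{Trivialization of $C(X)$-algebras with strongly self-absorbing fibres}, Bull. Soc. Math. France \textbf{136} (2008), 575--606.

\bibitem{FG} M.~Forough and E.~Gardella, \emph{Equivariant bundles and absorption}, J. Noncommut. Geom. \textbf{19} (2025), 1219--1248. Statements are quoted from arXiv:2104.14927.

\bibitem{FGT} M.~Forough, E.~Gardella and K.~Thomsen, \emph{Asymptotic lifting for completely positive maps}, J. Funct. Anal. \textbf{287} (2024).

\bibitem{GL} E.~Gardella and M.~Lupini, \emph{Applications of model theory to $C^*$-dynamics}, J. Funct. Anal. \textbf{275} (2018), 1889--1942.

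\bibitem{HRW} I.~Hirshberg, M.~R\o rdam and W.~Winter, \emph{$C_0(X)$-algebras, stability and strongly self-absorbing $C^*$-algebras}, Math. Ann. \textbf{339} (2007), 695--732.

\bibitem{Ost} P.~A. Ostrand, \emph{Dimension of metric spaces and Hilbert's problem 13}, Bull. Amer. Math. Soc. \textbf{71} (1965), 619--622.

\bibitem{Ped} G.~K. Pedersen, \emph{$C^*$-algebras and their automorphism groups}, Academic Press, 1979.

\bibitem{Ror} M.~R\o rdam, \emph{Classification of nuclear, simple $C^*$-algebras}, Encyclopaedia Math. Sci. \textbf{126}, Springer, 2002.

\bibitem{Sz1} G.~Szab\'o, \emph{Strongly self-absorbing $C^*$-dynamical systems}, Trans. Amer. Math. Soc. \textbf{370} (2018), 99--130. Corrected version: arXiv:1509.08380.

\bibitem{Sz2} G.~Szab\'o, \emph{Strongly self-absorbing $C^*$-dynamical systems, II}, J. Noncommut. Geom. \textbf{12} (2018), 369--406.

\bibitem{Sz3} G.~Szab\'o, \emph{Strongly self-absorbing $C^*$-dynamical systems, III}, Adv. Math. \textbf{316} (2017), 356--380.

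\bibitem{Sz4} G.~Szab\'o, \emph{Rokhlin dimension: absorption of model actions}, Anal. PDE \textbf{12} (2019), 1357--1396.

\bibitem{TW} A.~S. Toms and W.~Winter, \emph{Strongly self-absorbing $C^*$-algebras}, Trans. Amer. Math. Soc. \textbf{359} (2007), 3999--4029.

\bibitem{Wil} D.~P. Williams, \emph{Crossed products of $C^*$-algebras}, Math. Surveys Monogr. \textbf{134}, Amer. Math. Soc., 2007.

\end{thebibliography}

\end{document}
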